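\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Oh}{\mathcal{O}}

\title{Efficiency and Stability from a Median Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Euclidean Generalized Network Creation Game, $n$ selfish points buy edges at a price of $\alpha$ per unit length in order to be close to all other points. Friedemann et al.\ (SPAA 2021) showed that a $(\beta,\beta)$-network, i.e., a $\beta$-approximate Nash equilibrium whose total cost is within a factor $\beta$ of the optimum, can be computed in $\Oh(n^2)$ time with $\beta\in\Oh(\alpha^{2/3}+1)$. Their construction combines bounded-degree spanners with a clustering step and has four parameters.

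We give a short proof of a stronger result that needs no spanners, clusters or parameters. If every agent buys one edge to a median of the point set, then the resulting star is a $(\beta,\beta)$-network with $\beta=3+2\alpha/n$. This is at most the bound of Friedemann et al.\ for every choice of their parameters, and together with a minimum spanning tree it gives $\beta\le 3+\sqrt{2\alpha}$. The proof uses only the triangle inequality. It therefore extends to host networks with arbitrary edge weights, a case that they left open.
\end{abstract}

\section{Introduction}
A network whose edges are paid for by its users has to meet two demands. Its total cost should be low, and no user should gain much by rebuilding her own part of it. Friedemann et al.~\cite{F21} measure both at once. In a $(\beta,\gamma)$-network no agent can lower her cost by more than a factor $\beta$, and the total cost is at most $\gamma$ times the optimum. Their main result is that such networks, with low $\beta=\gamma$, can be computed efficiently for every Euclidean point set.

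Their construction starts from a spanner, which keeps every single distance short. An agent, however, pays only for the \emph{sum} of her distances, and a well-placed star already keeps this sum small. In this paper we show that the edges of that star are also cheap for their owners, provided that the leaves buy them. Both facts follow from the same inequality.

\subsection{Related Work}
The Network Creation Game is due to Fabrikant et al.~\cite{Fab03}. Bil\`o et al.~\cite{B19} extended it to weighted host networks and introduced the Euclidean version studied here.

Closest to our work is the paper by Friedemann et al.~\cite{F21}. Their algorithm takes parameters $b\ge1$ and $0\le c\le n-1$, which control a search for a dense cluster. It then builds a spanner with stretch $t>1$ and degree at most $k$, where $k\ge 1$, on the cluster or on all points. Their main theorem \cite[Theorems~3.6 and~3.7]{F21} states that the output is a $(\beta_0,\beta_0)$-network for
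\begin{equation}\label{eq:old}
\beta_0=\max\left\{\frac{kb}{c}\alpha+t,\ \ \frac{4k}{b}\alpha+2t+1,\ \ \frac{2\alpha}{n-c}+2,\ \ \frac{4c(b+2t)}{n-c}+6t\right\},
\end{equation}
where we read the first entry as $\infty$ if $c=0$. Tuning the parameters gives the bounds in Table~\ref{tab:overview}, and using a minimum spanning tree for large $\alpha$ gives $\Oh(\alpha^{2/3}+1)$ throughout. For non-metric host networks, their version of~\eqref{eq:old} is conditional on the existence of suitable spanners. We are not aware of a later simplification or improvement of these results.

The network that we use is classical. Wong~\cite{W80} showed that a shortest-path tree rooted at a median approximates the minimum total routing cost within a factor of $2$; see also Wu and Chao~\cite{WC04}. Our estimate of the distance cost is a per-agent form of his argument, and inequality~\eqref{eq:key} below is folklore in the study of medians. Medians also appear in Lenzner's analysis of tree equilibria with unit edge lengths~\cite{L12}. From Friedemann et al.\ we take the idea of deriving stability and efficiency from a single per-agent estimate, as well as the use of a minimum spanning tree. They also consider stars, but with all edges bought by the center, and show that these are stable if $\alpha$ is large compared with the aspect ratio. What we add is that Wong's tree, with each edge bought by the endpoint farther from the root, can replace their whole construction.

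\subsection{Model and Notation}
We follow the notation of~\cite{F21}. The agents form a set $P$ of $n\ge2$ points in $\mathbb{R}^d$, and $\norm{u,v}$ is the Euclidean distance between $u$ and $v$. For $U\subseteq P$ let $\norm{u,U}=\sum_{v\in U}\norm{u,v}$. Running times treat $d$ as a constant and count a distance evaluation as one step.

Each agent $u$ chooses a strategy $S_u\subseteq P\setminus\{u\}$ and buys, or \emph{owns}, the undirected edges $uv$ with $v\in S_u$. All bought edges together form a network $G$, which we always regard as equipped with its edge ownership. Let $d_G(u,v)$ be the length of a shortest $u$-$v$ path in $G$, or $\infty$ if there is none. For a fixed $\alpha>0$, the cost of agent $u$ is
\[
\cost(u,G)=\alpha\norm{u,S_u}+\sum_{v\in P}d_G(u,v),
\]
and the social cost is $\SC(G)=\sum_{u\in P}\cost(u,G)$. We call $G$ a \emph{$(\beta,\gamma)$-network} if
\begin{itemize}
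\item $\cost(u,G)\le\beta\cdot\cost(u,G')$ whenever $G'$ arises from $G$ by a strategy change of $u$, and
\item $\SC(G)\le\gamma\cdot\SC(G')$ for every network $G'$ on $P$.
\end{itemize}
Finally, we write $D(u)=\norm{u,P}$. A \emph{median} of $P$ is a point $m\in P$ that minimizes $D$.

\subsection{Our Contribution}
Our main result, Theorem~\ref{thm:star}, is that the star around a median is a $(\beta,\beta)$-network with $\beta=3+2\alpha/n$. Corollaries~\ref{cor:old} and~\ref{cor:sqrt} derive from it the main guarantee of~\cite{F21} in all its forms, with the same running time and with better bounds. See Table~\ref{tab:overview}. The complete argument is in Section~\ref{sec:apx}. It is self-contained, and the dimension plays no role in it.

\begin{table}[ht]
\centering
\caption{Values of $\beta$ for which a $(\beta,\beta)$-network can be computed in $\Oh(n^2)$ time.}
\label{tab:overview}
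\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Range & Friedemann et al.~\cite{F21} & This paper\\
\midrule
general bound & $\beta_0$ & $3+2\alpha/n\le\beta_0$\\
$\alpha\le n^x$, $0<x<1$ & $\Oh(\alpha^{(3x-1)/(4x)}+1)$ & $5$\\
$\alpha\le n^x$, $x\ge1$ & $\Oh(\alpha^{1-1/(2x)}+1)$ & $3+2\alpha^{1-1/x}$\\
all $\alpha$ & $\Oh(\alpha^{2/3}+1)$ & $3+\sqrt{2\alpha}$\\
\bottomrule
\end{tabular}
\end{table}

The remaining sections are supplements. In Section~\ref{sec:spanner} we obtain $(1+\varepsilon,1+\varepsilon)$-networks for all point sets when $\alpha\in o(n)$. We also verify~\eqref{eq:old} for the original algorithm, so that the literal statement of~\cite{F21} is covered too. In Section~\ref{sec:host} we carry our bounds over to arbitrary host networks.

\section{Approximation}\label{sec:apx}
We start with the main result.

\begin{theorem}\label{thm:star}
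Let $m$ be a median of $P$, and let $G$ be the star in which every agent $u\ne m$ buys the edge $um$. Then $G$ is a $(\beta,\beta)$-network with $\beta=3+2\alpha/n$, and it can be computed in $\Oh(n^2)$ time.
\end{theorem}

\begin{proof}
In any network, agent $u$ pays at least $D(u)$, both after a strategy change and in a social optimum. Hence it suffices to show
\begin{equation}\label{eq:cert}
\cost(u,G)\le\beta D(u)\qquad\text{for all }u\in P.
\end{equation}
Summing the triangle inequality $\norm{u,v}\le\norm{u,x}+\norm{x,v}$ over all $x\in P$ gives
\begin{equation}\label{eq:key}
n\norm{u,v}\le D(u)+D(v)\qquad\text{for all }u,v\in P.
\end{equation}
Since $D(m)\le D(u)$, this yields $\norm{u,m}\le 2D(u)/n$. Agent $u$ pays $\alpha\norm{u,m}$ for edges and can reach every point via $m$, so
\[
\cost(u,G)\le(\alpha+n)\norm{u,m}+D(m)\le\Big(3+\frac{2\alpha}{n}\Big)D(u).
\]
To find $m$, compute all $n$ values of $D$.
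\end{proof}

\noindent This implies the guarantee of Friedemann et al.\ for every choice of their parameters.

\begin{corollary}\label{cor:old}
For all $k,t,b\ge1$ and $0\le c\le n-1$, the median star is a $(\beta_0,\beta_0)$-network. If $\alpha\le n^x$, then it is a $(\beta,\beta)$-network with $\beta=5$ for $0<x\le1$ and with $\beta=3+2\alpha^{1-1/x}$ for $x\ge1$.
\end{corollary}

\begin{proof}
If $b\le2n$, then the second entry of~\eqref{eq:old} is at least $3+2\alpha/n$. If $b>2n$, then the first entry is at least $2\alpha$ and the last is at least $6$, so their mean is at least $3+\alpha\ge3+2\alpha/n$. For the second claim, use $n\ge\alpha$ and $n\ge\alpha^{1/x}$, respectively.
\end{proof}

\noindent For very expensive edges we switch to a minimum spanning tree, as Friedemann et al.\ do. The next lemma and its argument are theirs \cite[Theorem~3.9]{F21}. We include the proof for completeness.

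\begin{lemma}\label{lem:mst}
A minimum spanning tree $T$ of $P$, with one owner per edge, is an $(n-1,n-1)$-network.
\end{lemma}

\begin{proof}
No edge on the $u$-$v$ path in $T$ is longer than $\norm{u,v}$, since it could otherwise be exchanged for $uv$. Thus the distance cost of $u$ in $T$ is at most $(n-1)D(u)$, while it is at least $D(u)$ in every network. Moreover, every network of finite cost is connected and so has at least the total length of $T$. Hence no strategy change of finite cost lowers the edge cost of the deviating agent, and a social optimum has at least the total edge cost of $T$. Adding edge cost and distance cost gives both claims.
\end{proof}

\begin{corollary}\label{cor:sqrt}
For every $\alpha>0$, a $(\beta,\beta)$-network with $\beta=3+\sqrt{2\alpha}$ can be computed in $\Oh(n^2)$ time.
\end{corollary}

\begin{proof}
If $n\ge\sqrt{2\alpha}$, take the median star, for which $3+2\alpha/n\le3+\sqrt{2\alpha}$. Otherwise take a minimum spanning tree, for which $n-1<\sqrt{2\alpha}$. Prim's algorithm finds one in $\Oh(n^2)$ time.
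\end{proof}

\section{Spanner-Based Networks}\label{sec:spanner}
Spanners remain useful if a factor close to $1$ is wanted. Recall that $G$ is a \emph{$t$-spanner} on $P$ if $d_G(u,v)\le t\norm{u,v}$ for all $u,v\in P$. No clustering is needed here either, because inequality~\eqref{eq:key} tells us who should pay for each edge.

\begin{theorem}\label{thm:spanner}
Let $G$ be a $t$-spanner on $P$ of maximum degree at most $k$, in which every edge is owned by an endpoint with the larger value of $D$. Then $G$ is a $(\beta,\beta)$-network with $\beta=t+2k\alpha/n$.
\end{theorem}

\begin{proof}
By~\eqref{eq:key}, each of the at most $k$ edges owned by $u$ has length at most $2D(u)/n$. Her distance cost is at most $tD(u)$. This gives~\eqref{eq:cert}.
\end{proof}

\noindent Arya and Smid~\cite{AS97} show that, for fixed $d$ and $t>1$, every set of $n$ points in $\mathbb{R}^d$ has a $t$-spanner whose degree is bounded by a constant $k=k(d,t)$, and that it can be computed in $\Oh(n\log^d n)$ time. With $t=1+\varepsilon/2$ we obtain a $(1+\varepsilon,1+\varepsilon)$-network for \emph{every} point set whenever $\alpha\le\varepsilon n/(4k)$. In~\cite[Theorem~3.12]{F21} this factor is obtained for $\alpha\in o(n)$ and uniformly random points in the unit square.

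We now turn to the original algorithm \cite[Algorithm~1]{F21}. Let $br$ be the diameter of $P$, which defines $r$. Call $v\in P$ \emph{central} if fewer than $c$ points are at distance more than $r$ from $v$. If a central point $v$ exists, the algorithm lets $C$ be the set of points within distance $2r$ of $v$, and otherwise it sets $C=P$. It builds a $t$-spanner on $C$ in which every agent owns at most $k$ edges. Every $u\notin C$ then buys an edge to a nearest point $u'\in C$. The following proof condenses the case distinction of~\cite{F21} and is not used elsewhere in this paper.

\begin{proposition}[\cite{F21}]
The network $G$ built in this way is a $(\beta_0,\beta_0)$-network.
\end{proposition}

\begin{proof}
We check~\eqref{eq:cert} for $\beta_0$. If there is no central point, then $D(u)\ge cr$ and $\cost(u,G)\le\alpha kbr+tD(u)$, so the first entry of~\eqref{eq:old} suffices.

Now let $v$ be the chosen central point. For $x\in C$ and $u\notin C$ we have $\norm{u,u'}\le\norm{u,x}$ and hence $\norm{u',x}\le2\norm{u,x}$. Thus every pair with an endpoint in $C$ has stretch at most $2t+1$ in $G$.

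If $u\in C$, then her edges have length at most $4r$. Also $D(u)\ge br$, by the triangle inequality for a diametral pair. So the second entry suffices.

If $u\notin C$, then each of the more than $n-c$ points within distance $r$ of $v$ is at distance at least $\max\{r,\norm{u,u'}\}$ from $u$. So both $r$ and $\norm{u,u'}$ are at most $D(u)/(n-c)$. Each of the fewer than $c$ points outside $C$ is reached from $u$ by a path of length at most $2br+4tr$. Therefore
\[
\cost(u,G)\le\Big(\frac{\alpha}{n-c}+2t+1+\frac{2c(b+2t)}{n-c}\Big)D(u),
\]
and this factor is at most the mean of the last two entries of~\eqref{eq:old}.
\end{proof}

\section{Outlook: Arbitrary Host Networks}\label{sec:host}
In the Generalized Network Creation Game~\cite{B19}, the agents are the nodes of a complete host network $H$ with arbitrary edge lengths $w(u,v)\ge0$, and the edge $uv$ costs $\alpha\cdot w(u,v)$. Here \cite[Corollary~5.3]{F21} gives the bound $\beta_0$ under the assumption that there is a $t$-spanner in which every agent owns at most $k$ edges. Our argument needs no such assumption.

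\begin{theorem}\label{thm:host}
For every host network $H$, a $(\beta,\beta)$-network with
\[
\beta=\min\{3+2\alpha/n,\ n-1\}\le\min\{\beta_0,\ 3+\sqrt{2\alpha}\}
\]
can be computed in $\Oh(n^3)$ time.
\end{theorem}

\begin{proof}
Compute all distances in $H$ and let $D(u)=\sum_v d_H(u,v)$. Agent $u$ still pays at least $D(u)$ in every network, and~\eqref{eq:key} holds for $d_H$. Take a shortest-path tree rooted at a minimizer $m$ of $D$, and let every other agent buy the edge to her parent. The edge of $u$ has length at most $d_H(u,m)$, and $u$ reaches any $v$ by a path of length at most $d_H(u,m)+d_H(m,v)$. So the estimate in the proof of Theorem~\ref{thm:star} holds with $d_H(u,m)$ in place of $\norm{u,m}$.

For the bound $n-1$, let $T$ be a minimum spanning tree of $H$ and let $e$ be an edge on its $u$-$v$ path. A shortest $u$-$v$ path in $H$ contains an edge between the two components of $T-e$, so $w(e)\le d_H(u,v)$. The rest of the proof of Lemma~\ref{lem:mst} is unchanged. The final inequality was shown in the proofs of Corollaries~\ref{cor:old} and~\ref{cor:sqrt}.
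\end{proof}

\section{Conclusion}
A star around a median, bought by its leaves, is at once approximately stable and approximately optimal. Its guarantee is constant for $\alpha\in\Oh(n)$, whereas the earlier bounds are constant for $\alpha\in\Oh(\sqrt[3]{n})$. Neither Euclidean geometry nor spanners are needed for this.

The dependence on $\alpha/n$ cannot be removed by any proof that rests on~\eqref{eq:cert} alone. If all pairwise distances equal $1$, then $D(u)=n-1$ for all $u$, and in every network some agent pays at least $\alpha+n-1$. We leave open whether $(\Oh(1),\Oh(1))$-networks exist for all $\alpha$. Our bounds are weakest when $\alpha$ is of order $n^2$, where the star and the minimum spanning tree both give $\Oh(n)$.

\begin{thebibliography}{9}

\bibitem{AS97}
S.~Arya and M.~Smid.
\newblock Efficient construction of a bounded-degree spanner with low weight.
\newblock \emph{Algorithmica}, 17(1):33--54, 1997.

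\bibitem{B19}
D.~Bil\`o, T.~Friedrich, P.~Lenzner, and A.~Melnichenko.
\newblock Geometric network creation games.
\newblock In \emph{SPAA'19}, pages 323--332, 2019.

\bibitem{Fab03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
\newblock On a network creation game.
\newblock In \emph{PODC'03}, pages 347--351, 2003.

\bibitem{F21}
W.~Friedemann, T.~Friedrich, H.~Gawendowicz, P.~Lenzner, A.~Melnichenko, J.~Peters, D.~Stephan, and M.~Vaichenker.
\newblock Efficiency and stability in Euclidean network design.
\newblock In \emph{SPAA'21}, pages 232--242, 2021.
\newblock Statement numbers refer to arXiv:2104.11618.

\bibitem{L12}
P.~Lenzner.
\newblock Greedy selfish network creation.
\newblock In \emph{WINE'12}, pages 142--155, 2012.

\bibitem{W80}
R.~T. Wong.
\newblock Worst-case analysis of network design problem heuristics.
\newblock \emph{SIAM Journal on Algebraic and Discrete Methods}, 1(1):51--63, 1980.

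\bibitem{WC04}
B.~Y. Wu and K.-M. Chao.
\newblock \emph{Spanning Trees and Optimization Problems}.
\newblock Chapman \& Hall/CRC, 2004.

\end{thebibliography}

\end{document}
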